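\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Com}{\mathbf{Com}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Par}{par}
\DeclareMathOperator{\ess}{ess}

\begin{document}

\title[Hausdorff Pratt comonoids are universal]%
{Hausdorff Pratt comonoids are universal\\ for cartesian closed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pratt comonoid is a set with a family of subsets, called words, which
includes the empty set, the whole set, and the diagonal of every
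``crossword'' whose rows and columns are words.
These objects form a cartesian closed category.
Pratt asked whether its $T_1$ objects are all discrete, and Bergman and
Nielsen constructed one that is not.

We show that every small cartesian closed category, after indeterminates
are adjoined to it, embeds fully in Pratt's category, with products and
exponentials preserved, and with all values Hausdorff: distinct points lie
in disjoint words.
This determines exactly which small cartesian closed categories can be
faithfully represented by nonempty Pratt comonoids.
In particular, there is an infinite Hausdorff Pratt comonoid $D$ with
$D\cong D^D,$ and every theory of the untyped $\lambda$-calculus is the
theory of a reflexive Hausdorff Pratt comonoid.
Along the way we show that every variety has a free algebra with a
Hausdorff Pratt comonoid structure whose morphisms are just the polynomial
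functions.
\end{abstract}
\maketitle

\section{Definitions and conventions}\label{S.defs}

The objects studied here were introduced by V.\,Pratt \cite{chu},
\cite{comonoid} as the comonoids in a category of Chu spaces.
We use the name given them by G.\,Bergman and P.\,Nielsen \cite{BN}.
One of our corollaries concerns the untyped $\lambda$-calculus; the
background for it is in an appendix,~\S\ref{S.lambda}.

Subsets will be identified with their characteristic functions.
The {\em rows} of a function $C$ of two arguments are the functions
$C(a,\cdot),$ and its {\em columns} are the functions $C(\cdot,b).$

\begin{definition}\label{D.com}
Let $W$ be a family of subsets of a set $A,$ called {\em words}.
A {\em crossword} over $W$ is a function $C:A\times A\to 2$ all of whose
rows and columns are words.
The pair $(A,W)$ is a {\em Pratt comonoid} if $\emptyset$ and $A$ are
words, and the diagonal $a\mapsto C(a,a)$ of every crossword is a word.
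A {\em morphism} is a map under which inverse images of words are words.
The resulting category is denoted $\Com.$

A Pratt comonoid is {\em discrete} if all subsets are words, $T_1$ if
whenever $a\neq b$ some word contains $a$ and omits $b,$ and
{\em Hausdorff} if any two distinct points lie in disjoint words.
For a cardinal $\mu,$ it is {\em $\mu$-Hausdorff} if any two disjoint sets
of cardinality $\leq\mu$ lie in disjoint words.
\end{definition}

Pratt showed that $\Com$ is cartesian closed, and that it contains the
partially ordered sets and the directed-complete partial orders of domain
theory \cite{comonoid}.
He wanted to know whether it contains anything that cannot be explained by
order and limits.
Every Pratt comonoid is preordered by taking $a\preccurlyeq b$ when all
words containing $a$ contain $b,$ and the $T_1$ condition says that this
preorder is equality.
So the test case was whether $T_1$ comonoids must be discrete.
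Those with countable base-set are (see \cite[\S3]{BN}), but Bergman and
Nielsen \cite[\S6]{BN} built an uncountable one which is not.
In their example any two nonempty words meet.

That leaves open how much the order-free part of $\Com$ contains.
We shall prove the following, where a {\em point} of an object means a
morphism to it from the terminal object.
\begin{equation}\begin{minipage}[c]{0.87\textwidth}\label{d.main}
Every small cartesian closed category in which each object has a point
admits a faithful functor to $\Com$ which preserves finite products and
exponentials, and all of whose values are Hausdorff.
\end{minipage}\end{equation}
The precise result, Theorem~\ref{T.main}, applies to every small cartesian
closed category, and describes {\em all} morphisms between the comonoids
constructed.
Corollary~\ref{C.iff} gives the exact condition for faithfulness.
Thus, where a positive answer to Pratt's question would have made the
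$T_1$ comonoids a copy of the category of sets, they do not even satisfy
Cantor's theorem: one can have $D\cong D^D$ with $D$ infinite.

We work in ZFC.
We use without further reference the $\Delta$-system lemma, Fodor's lemma,
and Ulam's theorem that a stationary subset of a successor cardinal $\nu$
can be split into $\nu$ stationary sets \cite[Chapters~8--9]{Jech}.

Known facts about $\Com$ are recalled in \S\ref{S.ccc}.
In \S\S\ref{S.tests}--\ref{S.morphisms} we develop a general method for
building Pratt comonoids with prescribed morphisms, and in \S\ref{S.main}
we arrange for it to respect exponentials.

\section{Products and exponentials}\label{S.ccc}

The next lemma is known (\cite{comonoid}; for (i) see also
\cite[\S2]{BN}).
We include the proof because we shall need these explicit descriptions.

\begin{lemma}\label{L.ccc}
\textup{(i)} Every family of subsets of a set $B$ lies in a least Pratt
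comonoid structure on $B,$ which it is said to {\em generate}.
A map from a Pratt comonoid to $B$ is a morphism for that structure as soon
as the inverse images of the generators are words.

\textup{(ii)} The product of $A$ and $B$ in $\Com$ is the set $A\times B,$
its words being the subsets whose rows are words of $B$ and whose columns
are words of $A.$
Hence a map out of a finite product is a morphism if and only if it is a
morphism in each argument separately.

\textup{(iii)} The exponential $B^A$ is the set of morphisms $A\to B,$ with
the structure generated by the sets $\{f\mid f(a)\in w\},$ for $a\in A$ and
$w$ a word of $B.$
\end{lemma}

\begin{proof}
An intersection of Pratt comonoid structures is again one.
Crosswords pull back along any map, so the subsets of $B$ whose inverse
images are words also form such a structure.
This gives~(i).

If $C$ is a crossword on $A\times B,$ then for each $b$ the function
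$(a,a')\mapsto C((a,b),(a',b))$ is a crossword on $A.$
So the columns of the diagonal of $C$ are words, and likewise its rows.
Thus $A\times B$ is a Pratt comonoid, and the projections are clearly
morphisms.
Given morphisms $f:E\to A,$ $g:E\to B$ and a word $w$ of $A\times B,$ the
function $(e,e')\mapsto w(f(e),g(e'))$ is a crossword whose diagonal is the
inverse image of $w$ under $(f,g).$
This gives~(ii).

By (ii), a morphism $E\times A\to B$ amounts to a map from $E$ to the set
of morphisms $A\to B$ whose composite with each evaluation is a morphism.
Now (iii) follows from~(i).
\end{proof}

Exponentials in $\Com$ differ from those of domain theory.
If $A=\omega$ is discrete and $B$ is the two-element chain with its up-sets
as words, then $B^A$ is the comonoid on $2^\omega$ described in
\cite[\S5]{BN}.
It has only countably many words, far fewer than the Scott topology has
open sets.
So the known solutions of $D\cong D^D$ cannot simply be imported into
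$\Com,$ even if no separation condition is asked for.

\section{Tests}\label{S.tests}

Let $Q=\{\bot,0,1\},$ ordered by $\bot<0$ and $\bot<1.$
For a set $J,$ we regard $Q^J$ as the set of partial functions from $J$ to
$\{0,1\},$ ordered by inclusion, and we write $\bot$ also for its least
element.

\begin{definition}\label{D.test}
A {\em test} on $Q^J$ is an isotone function $G:Q^J\to 2$ such that
$G(\bigcup\Delta)=\max_{\xi\in\Delta}G(\xi)$ for each nonempty upward
directed $\Delta\subseteq Q^J,$ and
$G(\bigcap\Delta)=\min_{\xi\in\Delta}G(\xi)$ for each nonempty downward
directed $\Delta\subseteq Q^J.$
\end{definition}

Constant functions are tests, as are the sets $\{\xi\mid\xi(j)=0\}$ and
$\{\xi\mid\xi(j)=1\}.$
The next lemma will do for us what the theorem on $2^\omega$ in
\cite[\S5]{BN} does in that paper.

\begin{lemma}\label{L.test}
\textup{(i)} For each test $G$ on $Q^J$ there is a least set
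$\ess(G)\subseteq J$ such that $G$ depends only on the coordinates in
$\ess(G),$ and this set is countable.

\textup{(ii)} A function $Q^J\times Q^{J'}\to 2$ which is a test in each
argument separately is a test on $Q^{J\sqcup J'}.$

\textup{(iii)} If $G$ is a test on $Q^J,$ and each coordinate of
$h:Q^{J'}\to Q^J$ is a projection or a constant, then $Gh$ is a test.
\end{lemma}

\begin{proof}
Every $\xi$ is the directed union of its finite restrictions.
Hence the minimal elements of $G^{-1}(1)$ are finite, and $G(\xi)=1$ just
when $\xi$ extends one of them.
The union of their domains is therefore the least set of coordinates on
which $G$ depends.
If it were uncountable, the $\Delta$-system lemma would give distinct
minimal elements $p_0,p_1,\dots$ whose domains form a $\Delta$-system, and
which have a common restriction $p$ to its root.
The partial functions $\bigcup_{m\geq n}p_m$ would lie in $G^{-1}(1)$ and
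decrease to $p.$
Then $G(p)=1,$ contrary to the minimality of the $p_n.$
This proves~(i).

For (ii), let $G$ be such a function, and $(\xi_i,\eta_i)$ an upward
directed family of pairs.
The value of $G$ at its union is $\max_i\max_j G(\xi_i,\eta_j).$
Since $G$ is isotone and the family is directed, this is
$\max_i G(\xi_i,\eta_i).$
Intersections are handled in the same way.
Finally, the map $h$ in (iii) preserves directed unions and intersections.
\end{proof}

By (iii), we may regard a test $G$ as a test on $Q^{J'}$ for any set $J'$
containing $\ess(G).$

\section{Variables and substitution systems}\label{S.subst}

Here is the plan.
Our base-sets will consist of terms in a very large set of variables.
Each term will be given a color in $Q,$ and a word will be a set obtained
by applying a test to the colors of the values of some polynomial maps.
Doing the same with polynomial maps of two arguments gives crosswords whose
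diagonals are visibly words.
The problem is to choose the coloring so that there are no other
crosswords.

Until the end of \S\ref{S.morphisms}, fix a cardinal $\mu\geq2^{\aleph_1}.$
Call a set {\em small} if it has cardinality $\leq\mu.$
(This has nothing to do with smallness of categories.)
Fix also a small nonempty set of {\em sorts}.
For $\alpha<\mu^+$ define recursively
\begin{equation}\label{d.cards}
\kappa_\alpha\ =\ \mu^++\textstyle\sum_{\beta<\alpha}\nu_\beta,\qquad
\nu_\alpha\ =\ (2^{\kappa_\alpha})^+.
\end{equation}
Let $Y_\alpha$ be a copy of the set of ordinals $<\nu_\alpha$ of
uncountable cofinality, a stationary subset of $\nu_\alpha,$ and let $Y$ be
the disjoint union of the $Y_\alpha.$
The members of $Y_\alpha$ are the {\em variables} of {\em stage} $\alpha.$
We write $Y_{<\alpha}=\bigcup_{\beta<\alpha}Y_\beta.$
Every small set of variables lies in some $Y_{<\alpha}.$

Partition each $Y_\alpha$ into stationary sets, called {\em blocks}, and
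give each block a sort, so that there are $2^{\kappa_\alpha}$ blocks of
each sort.
A variable has the sort of its block, and $Y_{\alpha,s}$ is the set of
variables of stage $\alpha$ and sort $s.$

A set of variables is {\em negligible} if it meets each $Y_\alpha$ in a
nonstationary set, and ``almost all'' will mean all but a negligible set.
Small sets of variables are negligible, and so are unions of small families
of negligible sets.
If a stationary subset of $Y_\alpha$ is divided into at most
$2^{\kappa_\alpha}$ pieces, one piece is stationary.

The next definition lists the properties of a free algebra on $Y$ that we
need.

\begin{definition}\label{D.system}
Let $Z$ be a set given with a subset $I_s$ for each sort $s,$ and, for each
variable $y$ of sort $s,$ an element of $I_s,$ also written $y.$
A {\em substitution} is a function $\sigma$ on $Y$ which sends the
variables of each sort $s$ into $I_s.$
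We call $Z$ a {\em substitution system} if each substitution $\sigma$ acts
on $Z,$ by a map $z\mapsto z\sigma$ carrying every $I_s$ into itself, so
that the following hold.

\textup{(i)} We have $y\sigma=\sigma(y),$ the substitution $y\mapsto y$
acts as the identity, and $(z\sigma)\tau=z(\sigma\tau),$ where
$(\sigma\tau)(y)=\sigma(y)\tau.$

\textup{(ii)} Each $z\in Z$ is {\em supported} by a finite set of
variables, meaning that $z\sigma=z\tau$ whenever $\sigma$ and $\tau$ agree
on that set.

\textup{(iii)} Each finite set of variables supports at most $\mu$
elements.
\end{definition}

Fix such a system.
If $\sigma$ and $\tau$ agree on $P\cap P',$ some substitution agrees with
$\sigma$ on $P$ and with $\tau$ on $P'.$
Hence each $z$ has a least support, $\supp(z).$

For distinct variables $x_1,\dots,x_n,$ of sorts $s_1,\dots,s_n,$ let
$[a_1/x_1,\dots,a_n/x_n]$ be the substitution sending $x_i$ to $a_i$ and
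fixing the other variables.
A map
\begin{equation}\label{d.poly}
\psi:I_{s_1}\times\dots\times I_{s_n}\to Z,\qquad
\psi(a_1,\dots,a_n)\ =\ z[a_1/x_1,\dots,a_n/x_n]
\end{equation}
will be called {\em polynomial}.
The sorts $s_i$ count as part of the map.
Its set of {\em parameters} is $\Par(\psi)=\supp(z)-\{x_1,\dots,x_n\}.$
For a set $\Psi$ of polynomial maps, $\Par(\Psi)$ is the union of their
sets of parameters.

\begin{lemma}\label{L.fresh}
For $\psi$ as in~\eqref{d.poly}, let $x'_1,\dots,x'_n$ be distinct
variables of sorts $s_1,\dots,s_n$ outside $\Par(\psi),$ and let
$z'=\psi(x'_1,\dots,x'_n).$
Then~\eqref{d.poly} holds with $z'$ and the $x'_i$ in place of $z$ and the
$x_i,$ and
\[
\supp(z')\ =\ \Par(\psi)\,\cup\,
\{x'_i\mid\psi\text{ depends on its $i$-th argument}\}.
\]
In particular, $\Par(\psi)$ is determined by the map $\psi.$
\end{lemma}

\begin{proof}
A sort-preserving permutation $\pi$ of $Y$ is an invertible substitution,
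and $\supp(z\pi)=\pi(\supp(z)).$
Choose $\pi$ fixing each parameter and sending each $x_i$ to $x'_i.$
Comparing substitutions on $\supp(z)$ gives $z'=z\pi$ and the first
assertion.
It also shows that $\supp(z')$ consists of $\Par(\psi)$ and those $x'_i$
with $x_i\in\supp(z).$
If $x_i\notin\supp(z),$ then $\psi$ is independent of its $i$-th argument.
If $x_i\in\supp(z),$ then a different choice of $x'_i$ changes the support
of $z',$ so $\psi$ does depend on that argument.
\end{proof}

\begin{corollary}\label{C.fresh}
\textup{(i)} The rows and columns of a polynomial map $I_t\times I_s\to Z$
are polynomial, and so is its diagonal if $t=s.$

\textup{(ii)} Given a polynomial $\varphi:I_s\to Z$ and a variable $x$ of
sort $t,$ there is a unique polynomial $\psi:I_t\times I_s\to Z$ with
$x\notin\Par(\psi)$ and $\varphi=\psi(x,\cdot).$
It satisfies $\Par(\psi)=\Par(\varphi)-\{x\}.$
It depends on its first argument if and only if $x\in\Par(\varphi),$ and on
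its second if and only if $\varphi$ is nonconstant.

\textup{(iii)} Let $\psi,\psi':I_s\times I_s\to Z$ be polynomial, and let
$x,x'$ be variables of sort $s$ which are parameters of neither.
If $\psi(x,\cdot)=\psi'(x',\cdot),$ then $\psi=\psi'.$
\end{corollary}

\begin{proof}
For (i), present the map as $z[a/x,b/y].$
Given $a,$ the lemma lets us assume $y\notin\supp(a),$ and then this equals
$z[a/x][b/y].$
Columns are similar, and the diagonal is $z[x/y][a/x].$

In (ii), the lemma shows that we can, and must, take
$\psi(a,b)=\varphi(y)[a/x,b/y],$ for any variable $y$ of sort $s$ outside a
suitable finite set.
The other assertions are read off from $\supp(\varphi(y)).$

In (iii), if either map depends on its first argument, then comparing
parameters gives $x=x',$ and (ii) applies.
Otherwise the conclusion is immediate.
\end{proof}

Of course, the same statements hold with the two arguments interchanged.

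\section{Coloring a substitution system}\label{S.color}

Let $P_s$ be the set of nonconstant polynomial maps $I_s\to Z,$ and
$P_{s,\alpha}$ the set of those whose parameters lie in $Y_{<\alpha}.$
A member of $P_{s,\alpha}$ is determined by its value at one fixed variable
of $Y_{\alpha,s}.$
So Definition~\ref{D.system}(iii) gives
$\card(P_{s,\alpha})\leq\kappa_\alpha.$

We want the variables of stage $\alpha$ to color the members of
$P_{s,\alpha}$ in as many ways as possible, subject to one restriction: a
later variable must see almost all variables of a given earlier stage and
sort as alike.

\begin{definition}\label{D.pattern}
A {\em pattern} of stage $\alpha$ and sort $s$ is an element
$\xi\in Q^{P_{s,\alpha}}$ with the following property.
Whenever $\beta<\alpha,$ and $\psi:I_t\times I_s\to Z$ is a polynomial map
which depends on both arguments and has its parameters in $Y_{<\alpha},$
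the value $\xi(\psi(x,\cdot))$ is the same for almost all
$x\in Y_{\beta,t}.$
\end{definition}

There are at most $2^{\kappa_\alpha}$ such patterns, and $\bot$ is one of
them.
So we can assign to each block a pattern of its own stage and sort, in such
a way that every pattern is used.
Let $\xi_y$ denote the pattern of the block containing $y.$

We now define the coloring $\chi:Z\to Q.$
Suppose $\supp(z)$ has a unique member $y$ of greatest stage, say
$y\in Y_{\alpha,s}.$
Then the map $\varphi(a)=z[a/y]$ lies in $P_{s,\alpha},$ and we put
$\chi(z)=\xi_y(\varphi).$
For all other $z$ we put $\chi(z)=\bot.$

\begin{lemma}\label{L.trace}
Let $\varphi\in P_s,$ and let $\alpha$ be any stage.
If $\varphi\in P_{s,\alpha},$ then $\chi\varphi(x)=\xi_x(\varphi)$ for all
$x\in Y_{\alpha,s}.$
If not, then $\chi\varphi(x)$ is the same for almost all
$x\in Y_{\alpha,s}.$
\end{lemma}

\begin{proof}
For $x\in Y_{\alpha,s}-\Par(\varphi),$ Lemma~\ref{L.fresh} gives
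$\supp(\varphi(x))=\Par(\varphi)\cup\{x\}$ and
$\varphi(x)[a/x]=\varphi(a).$
The first assertion follows.

For the second, let $\gamma\geq\alpha$ be the greatest stage of a parameter
of $\varphi.$
If $\gamma=\alpha,$ or if two parameters have stage $\gamma,$ then
$\chi\varphi(x)=\bot$ for all $x$ as above.
Otherwise $\gamma>\alpha,$ and just one parameter $y$ has stage $\gamma.$
Write $\varphi=\psi(\cdot,y)$ as in Corollary~\ref{C.fresh}(ii).
Then $\psi$ depends on both arguments and has its parameters in
$Y_{<\gamma},$ and $\chi\varphi(x)=\xi_y(\psi(x,\cdot)).$
Since $\xi_y$ is a pattern, this is the same for almost all
$x\in Y_{\alpha,s}.$
\end{proof}

Call a set $N\subseteq P_s$ {\em thin} if it lies in some $P_{s,\gamma},$
and if for every polynomial $\psi:I_t\times I_s\to Z$ depending on both
arguments, the variables $x$ of sort $t$ with $\psi(x,\cdot)\in N$ form a
negligible set.
Each such $x$ lies in $\Par(\psi)\cup\Par(N),$ so small sets are thin.
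A pattern remains a pattern when its values on a thin set are changed.

The next lemma records how much freedom we have kept.
We shall often use it with $N$ or $\Psi$ empty.

\begin{lemma}\label{L.realize}
Let $N\subseteq P_s$ be thin, and $\eta\in Q^N.$
Let $\Psi$ be a small set of polynomial maps $I_s\times I_s\to Z,$ each
depending on its second argument, and let $\varepsilon\in Q^\Psi.$
Let $\alpha$ be a stage.
Then every sufficiently large stage contains a variable $y$ of sort $s$
such that
\begin{align*}
\chi\varphi(y)&=\eta(\varphi)&&\text{for }\varphi\in N,\\
\chi\psi(x,y)&=\varepsilon(\psi)&&\text{for }\psi\in\Psi\text{ and }
x\in Y_{\alpha,s}-\Par(\Psi)\text{ with }\psi(x,\cdot)\notin N.
\end{align*}
\end{lemma}

\begin{proof}
Take any $\gamma>\alpha$ with $\Par(N)\cup\Par(\Psi)\subseteq Y_{<\gamma}.$
Define $\xi\in Q^{P_{s,\gamma}}$ by $\xi(\psi(x,\cdot))=\varepsilon(\psi)$
for $\psi\in\Psi$ and $x\in Y_{\alpha,s}-\Par(\Psi),$ with value $\bot$
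elsewhere.
This is well-defined by Corollary~\ref{C.fresh}(iii).

To see that $\xi$ is a pattern, let $\psi':I_t\times I_s\to Z$ depend on
both arguments and have its parameters in $Y_{<\gamma},$ let
$\beta<\gamma,$ and let $x'\in Y_{\beta,t}$ lie outside
$\Par(\Psi)\cup\Par(\psi').$
If $\psi'(x',\cdot)$ is one of the above maps $\psi(x,\cdot),$ then $x'$ is
a parameter of that map, so $x'=x,$ and so $\psi'=\psi.$
Hence $\xi(\psi'(x',\cdot))$ equals $\varepsilon(\psi')$ for all such $x'$
if $\beta=\alpha$ and $\psi'\in\Psi,$ and equals $\bot$ for all such $x'$
otherwise.

Now change $\xi$ on $N$ to agree with $\eta,$ and take $y$ in a block
having the resulting pattern.
\end{proof}

If $\Phi$ is a set of maps $I_s\to Z,$ we write $\chi\Phi(a)$ for the
element $(\chi\varphi(a))_{\varphi\in\Phi}$ of $Q^\Phi.$
We use $\chi\Psi(a,b)$ in the same way for maps of two arguments.
Our words on $I_s$ will be the members of
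\begin{equation}\label{d.W}
W_s\ =\ \{\,a\mapsto G(\chi P_s(a))\ \mid\ G\text{ a test on }Q^{P_s}\}.
\end{equation}

\begin{lemma}\label{L.words}
\textup{(i)} If $(\varphi_j)_{j\in J}$ is any family of polynomial maps
$I_s\to Z,$ and $G$ is a test on $Q^J,$ then
$a\mapsto G((\chi\varphi_j(a))_{j\in J})$ belongs to $W_s.$

\textup{(ii)} If the words given by two tests on $Q^{P_s}$ agree at all
variables of sort $s$ outside some small set, then the tests are equal.

\textup{(iii)} Each member of $W_s$ is constant on almost all of each block
of sort $s.$
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{L.test}(iii).
In (ii), both tests depend only on some countable $N\subseteq P_s,$ and by
Lemma~\ref{L.realize} each element of $Q^N$ has the form $\chi N(y)$ for a
variable $y$ outside the given small set.
Part (iii) follows from Lemmas~\ref{L.test}(i) and~\ref{L.trace}.
\end{proof}

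By (ii), each $w\in W_s$ comes from a unique test $G,$ and we write
$\ess(w)$ for the countable set $\ess(G)\subseteq P_s.$

\section{Every crossword is polynomial}\label{S.crosswords}

In this section $s$ is a fixed sort and $C$ is a crossword over $W_s.$
A {\em binary map} will mean a polynomial map $I_s\times I_s\to Z.$

The row $C(x,\cdot)$ may involve parameters which depend on $x$ in an
arbitrary way.
Our first task is to get rid of these on a stationary set of rows.
If they mattered, we could use them to make a column split a block.

\begin{lemma}\label{L.block}
For each block $B$ of sort $s$ there are a stationary set $B'\subseteq B,$
a countable set $\Psi$ of binary maps depending on their second arguments,
and a test $G$ on $Q^\Psi,$ such that
\[
C(x,b)\ =\ G(\chi\Psi(x,b))\qquad\text{for all }x\in B',\ b\in I_s.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the stage of $B.$
For $x\in B$ let $R(x)$ be the countable set $\Par(\ess(C(x,\cdot))).$
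We shall pass to stationary subsets several times, always calling the
current one $B'.$
There are only $\mu^+$ stages, so we can begin with a $B'$ on which all the
$R(x)$ lie in one set $Y_{<\gamma}.$

For $\delta<\nu_\alpha$ put
\[
U_\delta\ =\ Y_{<\alpha}\ \cup\ \{x\in Y_\alpha\mid x<\delta\}\ \cup\
\textstyle\bigcup_{x\in B,\ x<\delta}R(x).
\]
Each $x\in B$ has uncountable cofinality, so $R(x)\cap U_x\subseteq
U_\delta$ for some $\delta<x.$
By Fodor's lemma we can make $\delta$ constant on $B'.$
Now $U_\delta$ has cardinality at most $2^{\kappa_\alpha},$ and hence has
at most that many countable subsets.
So we can make $R(x)\cap U_x$ equal to a fixed set $R$ for all $x\in B'.$
Put $D(x)=R(x)-(U_x\cup\{x\}),$ so that
\begin{equation}\label{d.Rx}
R(x)\ \subseteq\ R\cup\{x\}\cup D(x)\qquad(x\in B').
\end{equation}
The sets $D(x)$ $(x\in B')$ are disjoint from $R$ and from one another.
Let $D$ be their union.

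We claim that $D$ is negligible.
It misses $Y_{<\alpha},$ and it has cardinality at most $\nu_\alpha,$ so it
is bounded in each later stage.
If $\delta\in D(x)\cap Y_\alpha,$ then $\delta>x,$ and so
$\delta\in U_\delta.$
But there is a closed unbounded set of $\delta<\nu_\alpha$ for which all
members of $U_\delta\cap Y_\alpha$ are $<\delta.$
This proves the claim, and allows us to remove $R\cup D$ from $B'.$

For $x\in B',$ let $N_x$ consist of the members of $\ess(C(x,\cdot))$ that
have a parameter in $D(x).$
By~\eqref{d.Rx}, and because $B'\cap D=\emptyset,$ the $N_x$ are pairwise
disjoint.
Their union $N$ is thin.
Indeed, it lies in $P_{s,\gamma}.$
Moreover, suppose that $\psi:I_t\times I_s\to Z$ depends on both arguments,
and that $\psi(x',\cdot)\in N_x,$ where $x'\notin R\cup D\cup\Par(\psi).$
Then $x'\in R(x),$ so $x'=x$ by~\eqref{d.Rx}.
The parameter of $\psi(x,\cdot)$ that lies in $D(x)$ must then be a
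parameter of $\psi,$ and this can happen for only finitely many $x.$

The remaining members of $\ess(C(x,\cdot))$ have their parameters in
$R\cup\{x\}.$
So they are the maps $\psi(x,\cdot),$ for $\psi$ in a countable set of
binary maps which depend on their second arguments and have parameters in
$R.$
There are at most $\mu^{\aleph_0}\leq2^{\kappa_\alpha}$ such sets, so we
may assume that the same set $\Psi$ occurs for all $x\in B'.$
Thus
\[
C(x,b)\ =\ G_x(\chi\Psi(x,b),\ \chi N_x(b))\qquad(x\in B',\ b\in I_s),
\]
where $G_x$ is a test on $Q^\Psi\times Q^{N_x}.$
Shrinking $B'$ again, we may assume that $G_x(\cdot,\bot)$ is a fixed test
$G.$

It remains to show that for almost all $x\in B',$ the test $G_x$ is
independent of its second argument.
Suppose not.
Since $Q^\Psi$ is small, there are then one element $\varepsilon\in Q^\Psi,$
and stationarily many $x\in B',$ such that
$G_x(\varepsilon,\eta_x)\neq G(\varepsilon)$ for some $\eta_x\in Q^{N_x}.$
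Split the set of these $x$ into two stationary sets $B_0$ and $B_1.$
Let $\eta\in Q^N$ agree with $\eta_x$ on $N_x$ for $x\in B_1,$ and be
$\bot$ elsewhere.
Take $y$ as in Lemma~\ref{L.realize}.
No map $\psi(x,\cdot)$ with $\psi\in\Psi$ and $x\in B'$ lies in $N,$ since
it has no parameter in $D.$
Hence $C(x,y)=G(\varepsilon)$ for $x\in B_0,$ while
$C(x,y)\neq G(\varepsilon)$ for $x\in B_1.$
This contradicts Lemma~\ref{L.words}(iii) for the column $C(\cdot,y).$
\end{proof}

Next we compare different blocks.
The family of blocks used in the following proof is an analog of the
``islands'' of \cite[\S6]{BN}: on it a chosen set of polynomial maps takes
all combinations of colors, while the color of every other map stays fixed.

\begin{lemma}\label{L.countable}
There is a countable set $\Psi$ of binary maps such that
\begin{equation}\label{d.cover}
\ess(C(\cdot,y))\ \subseteq\ \{\psi(\cdot,y)\mid\psi\in\Psi\}
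\end{equation}
for every variable $y$ of sort $s.$
\end{lemma}

\begin{proof}
We first obtain~\eqref{d.cover} for all $y$ in a given set $V$ of
$\aleph_1$ variables of sort $s.$
Let $E=\bigcup_{y\in V}\ess(C(\cdot,y)),$ and choose $\alpha$ with
$E\subseteq P_{s,\alpha}.$
Since $E$ is thin, each $\xi\in Q^E,$ extended by $\bot,$ is the pattern of
a block $B_\xi\subseteq Y_{\alpha,s}.$

For a polynomial map $\varphi:I_s\to Z,$ let $\varphi^*(\xi)$ be the value
taken by $\chi\varphi$ on almost all of $B_\xi.$
By Lemma~\ref{L.trace},
\begin{equation}\label{d.star}
\varphi^*(\xi)=\xi(\varphi)\text{ if }\varphi\in E,\qquad
\text{and $\varphi^*$ is constant if }\varphi\notin E.
\end{equation}
Likewise, for $w\in W_s,$ let $w^*(\xi)$ be the value of $w$ on almost all
of $B_\xi.$
By~\eqref{d.star} and Lemma~\ref{L.test}, $w^*$ is a test on $Q^E.$
If $\ess(w)\subseteq E,$ it is the test defining $w.$

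Apply Lemma~\ref{L.block} to each $B_\xi,$ getting $B'_\xi,$ $\Psi_\xi$ and
$G_\xi.$
The set $\Theta=\bigcup_\xi\Psi_\xi$ is small, because
$\card(Q^E)\leq2^{\aleph_1}.$
Regard each $G_\xi$ as a test on $Q^\Theta,$ and define
$H:Q^E\times Q^\Theta\to2$ by $H(\xi,\varepsilon)=G_\xi(\varepsilon).$
Given $b\in I_s,$ we can evaluate $C(x,b)$ at an $x\in B'_\xi$ outside a
suitable negligible set, and get
\begin{equation}\label{d.H}
C(\cdot,b)^*(\xi)\ =\
H\bigl(\xi,\ (\psi(\cdot,b)^*(\xi))_{\psi\in\Theta}\bigr).
\end{equation}

For each $\varepsilon\in Q^\Theta,$ Lemma~\ref{L.realize} gives a $b$ such
that $\chi\Theta(x,b)=\varepsilon$ for almost all $x\in Y_{\alpha,s}.$
For this $b,$ \eqref{d.H} says that $H(\cdot,\varepsilon)=C(\cdot,b)^*.$
So $H$ is a test in each argument separately.
By Lemma~\ref{L.test}, it depends only on the coordinates in some countable
sets $E_0\subseteq E$ and $\Theta_0\subseteq\Theta.$

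Now take $b=y\in V$ in~\eqref{d.H}.
The left side is the test defining $C(\cdot,y).$
By~\eqref{d.star}, the right side involves only those coordinates of $\xi$
that lie in $E_0\cup\{\psi(\cdot,y)\mid\psi\in\Theta_0\}.$
So~\eqref{d.cover} holds on $V$ with $\Psi=E_0\cup\Theta_0,$ the members of
$E_0$ being viewed as binary maps independent of their second arguments.

We now pass to all variables $y$ of sort $s.$
By Corollary~\ref{C.fresh}(ii), each member of $\ess(C(\cdot,y))$ equals
$\psi(\cdot,y)$ for a unique binary map $\psi$ with $y\notin\Par(\psi).$
It suffices to show that only countably many $\psi$ arise in this way.
If uncountably many do, then, as each $y$ contributes only countably many,
we can find distinct $\psi_i$ arising from distinct $y_i$ $(i<\omega_1).$
Take a countable $\Psi$ satisfying~\eqref{d.cover} for all the $y_i.$
All but countably many $y_i$ lie outside $\Par(\Psi),$ and for these,
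uniqueness gives $\psi_i\in\Psi,$ a contradiction.
\end{proof}

We can now describe $C$ completely.

\begin{proposition}\label{P.uniform}
There are a countable set $\Psi$ of nonconstant binary maps and a test $G$
on $Q^\Psi$ such that $C(a,b)=G(\chi\Psi(a,b))$ for all $a,b\in I_s.$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L.countable} to $C$ and to its transpose.
We get a countable $\Psi$ which satisfies both~\eqref{d.cover} and the
corresponding condition on rows, and we may discard its constant members.
Let $\Psi_2$ consist of the members of $\Psi$ that depend on their second
arguments.
The others form a set $\Psi_1,$ which we can view as a subset of $P_s.$
Let $Y'$ be the set of variables of sort $s$ outside $\Par(\Psi).$

By the choice of $\Psi,$ for $x,y\in Y'$ there are tests $G_x$ on
$Q^{\Psi_2}$ and $H_y$ on $Q^{\Psi_1}\times Q^{\Psi_2}$ such that, for all
$a,b\in I_s,$
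\[
C(x,b)=G_x(\chi\Psi_2(x,b)),\qquad
C(a,y)=H_y(\chi\Psi_1(a),\,\chi\Psi_2(a,y)).
\]
Let $V\subseteq Y'$ be small, and $\varepsilon\in Q^{\Psi_2}.$
By Corollary~\ref{C.fresh}(iii), the rule
$\psi(x,\cdot)\mapsto\varepsilon(\psi),$ for $\psi\in\Psi_2$ and $x\in V,$
is a well-defined function on a small subset of $P_s.$
So Lemma~\ref{L.realize} gives a $y\in Y'$ with
$\chi\Psi_2(x,y)=\varepsilon$ for all $x\in V.$
For this $y,$
\begin{equation}\label{d.GH}
G_x(\varepsilon)\ =\ C(x,y)\ =\ H_y(\chi\Psi_1(x),\,\varepsilon)
\qquad\text{for all }x\in V.
\end{equation}

Taking $V$ to have two elements, we see that $G_x$ depends only on
$\chi\Psi_1(x).$
By Lemma~\ref{L.realize}, every element of $Q^{\Psi_1}$ has the form
$\chi\Psi_1(x)$ with $x\in Y'.$
So we can define $G:Q^{\Psi_1}\times Q^{\Psi_2}\to2$ by
$G(\chi\Psi_1(x),\varepsilon)=G_x(\varepsilon).$
This is a test in its second argument.
Next let $V$ contain one such $x$ for each element of $Q^{\Psi_1}.$
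Then~\eqref{d.GH} gives $G(\cdot,\varepsilon)=H_y(\cdot,\varepsilon),$ so
$G$ is also a test in its first argument.
By Lemma~\ref{L.test}(ii), it is a test.

The asserted formula holds by construction when $a\in Y'.$
For fixed $b,$ both of its sides are members of $W_s$ as functions of $a.$
So by Lemma~\ref{L.words}(ii) it holds for all $a.$
\end{proof}

The diagonal of $C$ is therefore $a\mapsto G(\chi\Psi(a,a)),$ which lies in
$W_s$ by Corollary~\ref{C.fresh}(i) and Lemma~\ref{L.words}(i).
This proves:

\begin{theorem}\label{T.comonoid}
For every substitution system and every sort $s,$ the pair $(I_s,W_s)$ is a
Pratt comonoid.\qed
\end{theorem}

\section{Determining the morphisms}\label{S.morphisms}

Proposition~\ref{P.uniform} also controls morphisms, because a morphism can
be coded by a crossword.

\begin{lemma}\label{L.family}
Let $(\varphi_a)_{a\in I_s}$ be a family of members of $P_s$ such that
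$\{a\mid\chi\varphi_a(b)=1\}\in W_s$ for each $b\in I_s.$
Then the map $(a,b)\mapsto\varphi_a(b)$ is polynomial.
\end{lemma}

\begin{proof}
The set $C=\{(a,b)\mid\chi\varphi_a(b)=1\}$ is a crossword.
Take $\Psi$ and $G$ as in Proposition~\ref{P.uniform}, and $\Psi_1,$
$\Psi_2,$ $Y'$ as in its proof.
For $x\in Y',$ the maps $\psi(x,\cdot)$ $(\psi\in\Psi_2)$ are distinct
members of $P_s.$
The test defining the row $C(x,\cdot)$ is unique, so there is a
$\psi_x\in\Psi_2$ with $\varphi_x=\psi_x(x,\cdot)$ and
\[
G(\chi\Psi_1(x),\,\varepsilon)=1\iff\varepsilon(\psi_x)=1
\qquad(\varepsilon\in Q^{\Psi_2}).
\]
Choose $x_0\in Y'$ with $\chi\Psi_1(x_0)=\bot,$ and let $\psi=\psi_{x_0}.$
Since $G$ is isotone, $\varepsilon(\psi)=1$ implies $\varepsilon(\psi_x)=1,$
for every $\varepsilon.$
Hence $\psi_x=\psi$ for all $x\in Y'.$

For each $b,$ the words $C(\cdot,b)$ and $\{a\mid\chi\psi(a,b)=1\}$ thus
agree on $Y',$ and hence everywhere.
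So for every $a\in I_s,$ the words $\{b\mid\chi\varphi_a(b)=1\}$ and
$\{b\mid\chi\psi(a,b)=1\}$ coincide.
Applying $\ess$ to both, we get $\varphi_a=\psi(a,\cdot).$
\end{proof}

\begin{corollary}\label{C.pairing}
Let $T\subseteq Z$ be closed under substitutions, and let
$\langle\cdot,\cdot\rangle:T\times I_s\to Z$ be a one-to-one map such that
$\langle t,b\rangle\sigma=\langle t\sigma,b\sigma\rangle$ for all
substitutions $\sigma.$

\textup{(i)} If $f:I_s\to T$ is a map such that
$\{a\mid\chi\langle f(a),b\rangle=1\}\in W_s$ for all $b\in I_s,$ then $f$
is polynomial.

\textup{(ii)} If $I_s$ has more than one element, and $V_0,V_1$ are
disjoint small subsets of $T,$ then there is a $b\in I_s$ such that
$\chi\langle t,b\rangle=i$ for all $t\in V_i$ $(i=0,1).$
\end{corollary}

\begin{proof}
Constant maps are polynomial, so in both parts we may assume that $I_s$ has
more than one element.
The maps $\langle t,\cdot\rangle$ $(t\in T)$ are then distinct members of
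$P_s,$ and (ii) follows from Lemma~\ref{L.realize}.
In (i), Lemma~\ref{L.family} shows that $\psi(a,b)=\langle f(a),b\rangle$
is polynomial.
For distinct variables $x,y$ of sort $s$ outside $\Par(\psi),$ we get
\[
\langle f(a),y\rangle\ =\ \psi(x,y)[a/x]\ =\ \langle f(x)[a/x],\,y\rangle.
\]
Hence $f(a)=f(x)[a/x]$ for all $a.$
\end{proof}

Here is a first application.
A {\em polynomial function} on an algebra is one built from the operations
of the algebra and constants.

\begin{theorem}\label{T.variety}
Let $\mathbf V$ be a variety of finitary algebras, and $\mu$ a cardinal.
Then some free algebra $F$ of infinite rank in $\mathbf V$ has a
$\mu$-Hausdorff Pratt comonoid structure such that, for every $n\geq1,$ the
morphisms $F^n\to F$ in $\Com$ are exactly the polynomial functions.
\end{theorem}

\begin{proof}
We may assume that $\mu$ is at least $2^{\aleph_1},$ and at least the
number of operations of $\mathbf V.$
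Take the positive integers as sorts.
Let $F$ be free on a set having $n$ generators for each variable of sort
$n,$ and identify that variable with the $n$-tuple of these generators.
Put $I_n=F^n,$ and let $Z$ be the disjoint union of the $I_n.$
Substitutions correspond to endomorphisms of $F,$ and act coordinatewise.
An element supported by a finite set is fixed by a substitution sending all
other generators to a single one, so Definition~\ref{D.system}(iii) holds.
Thus $Z$ is a substitution system.

The polynomial maps $I_n\to I_m$ are the $m$-tuples of polynomial
functions.
They are closed under composition, so by Lemma~\ref{L.words}(i) they are
morphisms.
This applies to the projections $I_n\to I_1,$ and to the maps $I_1\to I_n$
obtained by fixing all coordinates but one.
So by Lemma~\ref{L.ccc}(ii), $(I_n,W_n)$ is the $n$-th power of $(I_1,W_1).$
Now apply both parts of Corollary~\ref{C.pairing}, with $T=I_1$ and
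concatenation as the pairing.
\end{proof}

Taking for $\mathbf V$ the variety of sets, we get infinite Hausdorff Pratt
comonoids whose only nonconstant endomorphism is the identity.
Taking the variety of $M$-sets, we see that every monoid $M$ is the monoid
of nonconstant endomorphisms of a Hausdorff Pratt comonoid.
(The corresponding fact for metric spaces is due to V.\,Trnkov\'a
\cite{Trnkova}.)

\section{The embedding theorem}\label{S.main}

Let $\cC$ be a small cartesian closed category, and let $X$ be a set of
{\em indeterminates}, each having an object of $\cC$ as its {\em type}.
We recall the category $\cC[X]$ obtained by freely adjoining a point
$x:1\to A$ for each $x\in X$ of type $A$ \cite[Part~I, \S\S5--6]{LS}.
It has the same objects as $\cC.$
A morphism $A\to B$ is represented by a morphism $\Pi_P\times A\to B$ of
$\cC,$ where $P\subseteq X$ is finite and $\Pi_P$ is the product of the
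types of its members; we say that it is then {\em written with} $P.$
Two representatives are identified if they become equal on passing, by
projections, to some larger finite set.
The category $\cC[X]$ is cartesian closed, and the functor $\cC\to\cC[X]$
preserves finite products and exponentials.

Let $T(A)$ be the set of points of $A$ in $\cC[X].$
Then $T(1)$ is a singleton and $T(A\times B)=T(A)\times T(B).$
We identify $T(B^A)$ with the set of morphisms $g:A\to B$ of $\cC[X],$ each
of which gives a map $a\mapsto ga$ from $T(A)$ to $T(B).$
Points can be substituted for indeterminates, and this commutes with
forming pairs and with $(g,a)\mapsto ga.$
For $x\in X$ of type $A$ and $t\in T(B),$ transposition gives an element
$\lambda x.\,t$ of $T(B^A),$ and
\begin{equation}\label{d.beta}
(\lambda x.\,t)\,a=t[a/x],\qquad
\lambda x.\,gx=g\ \text{ if $g$ can be written without $x.$}
\end{equation}

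Now let $\mu$ be at least $2^{\aleph_1},$ and at least the number of
morphisms of $\cC.$
Take as sorts the pairs $(A,n),$ where $A$ is an object and $n\in\omega,$
and form $Y$ as in \S\ref{S.subst}.
A variable of sort $(A,n)$ has type $A$ and {\em level} $n.$
Let $X$ consist of $Y$ and further indeterminates $c_{A,i}$ of type $A$
$(i\in\omega),$ which we call {\em constants}.
Put
\begin{equation}\begin{minipage}[c]{0.87\textwidth}\label{d.Tn}
$T_n(A)\,=$ the set of elements of $T(A)$ that can be written with
variables of level $\leq n$ and constants $c_{B,i}$ with $i<n$ (of any
types).
\end{minipage}\end{equation}
Thus $T(A)$ is the increasing union of the $T_n(A).$
We shall take $I_{(A,n)}=T_n(A).$
A substitution in the sense of Definition~\ref{D.system} then acts on each
$T(A),$ leaving the constants fixed, and carries each $T_n(A)$ into itself.

We could take for $Z$ the disjoint union of the $T(A).$
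That would give the right morphisms, but there would be no reason for it to
give the right exponentials.
By Lemma~\ref{L.ccc}(iii), we need every word on $T(B^A)$ to be obtainable,
through crosswords, from words that look at only finitely many values of a
function.

The constants are there for this purpose.
By~\eqref{d.beta}, each $f\in T(B^A)$ is the eventual value of the sequence
$\lambda c_{A,i}.\,fc_{A,i},$ each term of which depends on just one value
of $f.$
R.\,Baire showed that a pointwise limit of continuous real functions is the
diagonal of a separately continuous function \cite{Baire}.
We shall build formal crosswords of that kind into $Z.$

We first define {\em symbols}, each having an object as its type.
For each object $D$ there is a {\em basic} symbol of type $D.$
Recursively, given a symbol $\rho$ of type $D,$ objects $A$ and $B,$ and
$n\in\omega,$ we introduce two new symbols $\rho'_{A,B,n}$ and
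$\rho''_{A,B,n}$ of type $D^F\times F\times B^{n+1},$ where $F=B^A.$
There are at most $\mu$ symbols in all.
When $A$ and $B$ are understood, we write $\rho'_n,$ $\rho''_n$ for the new
symbols and $c_i$ for $c_{A,i},$ and for $f\in T(F)$ we put
\[
f|n\ =\ (fc_0,\dots,fc_n)\ \in\ T(B^{n+1}).
\]

A {\em formula} is an expression $\rho(t),$ where $\rho$ is a symbol, of
type $D$ say, and $t\in T(D).$
Let $Z$ be the set of formulas modulo the least equivalence relation $\sim$
such that
\begin{align}
\rho'_m(p,\,f,\,g|m)\ &\sim\ \rho''_n(p,\,g,\,f|n),\label{d.cross}\\
\rho'_m(p,\,f,\,f|m)\ &\sim\ \rho(pf)\label{d.diag}
\end{align}
for all $\rho,$ $A,$ $B$ as above, all $m,n\in\omega,$ and all
$p\in T(D^F),$ $f\in T_m(F)$ and $g\in T_n(F).$
We must check that this identifies no two elements of the original sets.

\begin{lemma}\label{L.no_collapse}
Distinct formulas with basic symbols are inequivalent.
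\end{lemma}

\begin{proof}
Fix $A$ and $B$ for the moment.
Given a finite or infinite sequence $u=(u_0,u_1,\dots)$ in $T(B),$ call
$\lambda c_i.\,u_i\in T(F)$ its $i$-th {\em guess}.
Say that $u$ {\em jumps} at $i$ if $i=0,$ or if its $i$-th guess differs
from the preceding one.
For sequences $u,u'$ of the same finite length, let $u*u'$ be the $i$-th
guess of $u,$ where $i$ is the last index at which both sequences jump.

Define a function $v$ from formulas to the disjoint union of the sets
$T(D),$ by recursion on symbols.
Put $v(\rho(t))=t$ if $\rho$ is basic, and
\begin{align*}
v(\rho'_m(p,f,u))\ &=\ v(\rho(ph)),\quad\text{where }h=(f|m)*u,\\
v(\rho''_n(p,g,u))\ &=\ v(\rho(ph)),\quad\text{where }h=u*(g|n).
\end{align*}
It suffices to show that $v$ respects~\eqref{d.cross} and~\eqref{d.diag}.

Let $f\in T_m(F)$ and $g\in T_n(F).$
By~\eqref{d.beta} and~\eqref{d.Tn}, the $i$-th guess of the infinite
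sequence $(fc_i)$ is $f$ for all $i\geq m.$
So that sequence has no jump after $m.$
Likewise $(gc_i)$ has no jump after $n.$
The last index at which both jump is thus at most $\min(m,n),$ and hence
$(f|m)*(g|m)=(f|n)*(g|n).$
This handles~\eqref{d.cross}.
Also, the guess of $f|m$ at its last jump equals its $m$-th guess, so
$(f|m)*(f|m)=f.$
This handles~\eqref{d.diag}.
\end{proof}

Using the basic symbols, we can therefore regard each $T(D)$ as a subset of
$Z.$
Let substitutions act on formulas by $\rho(t)\sigma=\rho(t\sigma).$
They fix the constants and preserve the sets $T_n(F),$ so they carry
instances of~\eqref{d.cross} and~\eqref{d.diag} to other instances.
Hence they act on $Z.$

Conditions (i) and (ii) of Definition~\ref{D.system} are clear.
For (iii), choose one variable of each sort.
An element supported by $P$ is unchanged when each variable outside $P$ is
replaced by the chosen one of its sort.
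So it is represented by a formula written with $P,$ the chosen variables
and the constants, and there are at most $\mu$ such formulas.

Thus $Z$ is a substitution system, and \S\ref{S.color} gives a coloring
$\chi:Z\to Q.$
We make $T(A)$ a Pratt comonoid by giving it the structure generated by all
the sets
\begin{equation}\label{d.gens}
\{a\in T(A)\mid\chi(\rho(pa))=i\},
\end{equation}
where $\rho$ is a symbol of any type $D,$ $p\in T(D^A),$ and $i\in\{0,1\}.$
For $g\in T(B^A),$ inverse images of generators under $a\mapsto ga$ are
generators.
So $T$ is a functor $\cC[X]\to\Com.$

\begin{lemma}\label{L.full}
The functor $T$ is full and faithful, and each $T(A)$ is $\mu$-Hausdorff.
\end{lemma}

\begin{proof}
By Theorem~\ref{T.comonoid}, $(T_n(A),W_{(A,n)})$ is a Pratt comonoid.
The map $a\mapsto\rho(pa)$ is polynomial on $T_n(A),$ so each
set~\eqref{d.gens} meets $T_n(A)$ in a member of $W_{(A,n)}.$
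By Lemma~\ref{L.ccc}(i), the inclusion $T_n(A)\to T(A)$ is a morphism.

Let $h:T(A)\to T(B)$ be any morphism, and consider the pairing
\[
T(B)\times T_n(A)\ \to\ T(B\times A)\ \subseteq\ Z.
\]
For $b\in T_n(A),$ the set $\{t\in T(B)\mid\chi(t,b)=1\}$ is one of our
generators, so its inverse image under $h$ meets $T_n(A)$ in a member of
$W_{(A,n)}.$
By Corollary~\ref{C.pairing}(i), $h$ is polynomial on $T_n(A).$
So by~\eqref{d.beta}, there is a $g_n\in T(B^A)$ with $h(a)=g_na$ for all
$a\in T_n(A).$

If two elements $g,g'$ of $T(B^A)$ agree on $T_0(A),$ we can take a
variable $x$ of sort $(A,0)$ without which both can be written, and get
$g=\lambda x.\,gx=\lambda x.\,g'x=g'.$
This shows that $T$ is faithful.
It also shows that all the $g_n$ are equal, so that $T$ is full.

A one-element comonoid is $\mu$-Hausdorff.
If $T(A)$ has two distinct elements, these can be substituted for any two
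variables of type $A,$ so $T_0(A)$ also has more than one element.
We may then apply Corollary~\ref{C.pairing}(ii) to the pairing
$T(A)\times T_0(A)\to T(A\times A).$
It puts any two disjoint small subsets of $T(A)$ into the disjoint
generators $\{a\mid\chi(a,b)=0\}$ and $\{a\mid\chi(a,b)=1\},$ for a
suitable $b.$
\end{proof}

\begin{lemma}\label{L.exp}
The functor $T$ preserves finite products and exponentials.
\end{lemma}

\begin{proof}
The comonoid $T(1)$ has one element.
The bijection $T(A\times B)\to T(A)\times T(B)$ is a morphism.
Its inverse is given in each argument separately by a morphism of $\cC[X],$
so it too is a morphism, by Lemma~\ref{L.ccc}(ii).

Let $F=B^A.$
By Lemma~\ref{L.full}, the canonical morphism $T(F)\to T(B)^{T(A)}$ is a
bijection, by which we identify the two base-sets.
We must show that each generator $w=\{f\mid\chi(\rho(pf))=i\}$ of $T(F)$ is
a word of $T(B)^{T(A)}.$

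Given $f,g\in T(F),$ choose $m$ and $n$ with $f\in T_m(F)$ and
$g\in T_n(F),$ and consider the element of $Z$ represented by both sides
of~\eqref{d.cross}.
One side does not involve $n$ and the other does not involve $m,$ so this
element is independent of both choices.
Put $C(f,g)=1$ if its color is $i,$ and $C(f,g)=0$ otherwise.

For $f\in T_m(F),$ the row $C(f,\cdot)$ is the inverse image, under
$g\mapsto g|m,$ of the set
\[
\{u\in T(B^{m+1})\mid\chi(\rho'_m(p,f,u))=i\},
\]
which is a generator of $T(B^{m+1})=T(B)^{m+1}.$
The map $g\mapsto g|m$ is a morphism on $T(B)^{T(A)},$ because its
components are evaluations.
So every row of $C$ is a word of $T(B)^{T(A)}.$
Using $\rho''_n$ in place of $\rho'_m,$ we see that every column is too.
Hence so is the diagonal of $C,$ which by~\eqref{d.diag} is $w.$
\end{proof}

Together, these lemmas give our main result.

\begin{theorem}\label{T.main}
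Let $\cC$ be a small cartesian closed category and $\mu$ a cardinal.
Then for a suitable set $X$ of indeterminates there is a full and faithful
functor $T:\cC[X]\to\Com$ which preserves finite products and exponentials,
and whose values are nonempty $\mu$-Hausdorff Pratt comonoids.\qed
\end{theorem}

\section{Consequences, and a question}\label{S.consequences}

Let us call a functor to $\Com$ a {\em representation} if it preserves
finite products and exponentials, and its values are nonempty.

\begin{corollary}\label{C.iff}
The following conditions on a small cartesian closed category $\cC$ are
equivalent.

\textup{(i)} Every projection $A\times B\to B$ in $\cC$ is an epimorphism.

\textup{(ii)} $\cC$ has a faithful representation.

\textup{(iii)} For every cardinal $\mu,$ $\cC$ has a faithful
representation by $\mu$-Hausdorff Pratt comonoids.

These conditions hold if every object of $\cC$ has a point.
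In that case the representation in \textup{(iii)} can be taken to send
nonisomorphic objects to nonisomorphic comonoids.
\end{corollary}

\begin{proof}
Two morphisms $B\to D$ of $\cC$ become equal in $\cC[X]$ only if they agree
after composition with a projection $\Pi_P\times B\to B.$
So (i) makes $\cC\to\cC[X]$ faithful, and Theorem~\ref{T.main} gives~(iii).
Clearly (iii) implies~(ii).
A representation takes projections to surjections, and a faithful functor
reflects epimorphisms, so (ii) implies~(i).

If every object has a point, then substituting points for the
indeterminates gives a left inverse to $\cC\to\cC[X].$
So that functor is faithful, and objects which are isomorphic in $\cC[X]$
are isomorphic in $\cC.$
\end{proof}

This establishes~\eqref{d.main}.
Combining it with the theorem of D.\,Scott quoted as~\eqref{d.Scott} below,
we get:

\begin{corollary}\label{C.lambda}
Every $\lambda$-theory is the theory of a reflexive object $D$ of $\Com$
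which is Hausdorff.
If the theory is extensional, one can have $D\cong D^D.$
In particular, there are infinite Hausdorff Pratt comonoids $D$ with
$D\cong D^D.$
\end{corollary}

\begin{proof}
Apply Corollary~\ref{C.iff} to the category in~\eqref{d.Scott}.
A representation carries a reflexive object to a reflexive object, and
preserves the interpretation of $\lambda$-terms.
If it is faithful, it therefore leaves the theory unchanged.
For the last assertion use the theory of $\beta\eta$-conversion, in which
there are infinitely many inequivalent closed terms.
\end{proof}

In two respects these results cannot be improved.
First, one cannot ask for a full embedding of $\cC$ itself.
In the category of nonempty finite partially ordered sets, the two-element
chain has two points and three endomorphisms, whereas a $T_1$ comonoid with
two points has four.

Second, one cannot ask that the disjoint words separating two points be
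complements of each other.
The words of a Pratt comonoid whose complements are also words form a Pratt
comonoid structure closed under complementation, and if such a structure is
$T_1,$ it is discrete \cite[\S4]{BN}.

On the other hand, our comonoids are very large: $\card(Y)$ is a strong
limit cardinal of cofinality $\mu^+.$
We do not know how much of this size is needed.

\begin{question}\label{Q.size}
What is the least cardinality of an infinite Hausdorff Pratt comonoid $D$
with $D\cong D^D$?
Is there one of cardinality $2^{\aleph_0}$?
\end{question}

\section{Appendix: Background on models of the
\texorpdfstring{$\lambda$}{lambda}-calculus}\label{S.lambda}

A {\em $\lambda$-theory} is a set of equations between closed terms of the
untyped $\lambda$-calculus which is closed under deduction in that
calculus.
It is {\em extensional} if it includes $\lambda x.x=\lambda xy.xy.$
A {\em reflexive object} of a cartesian closed category is an object $D$
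given with morphisms $D^D\to D\to D^D$ whose composite is the identity.
Each closed term then denotes a point of $D,$ and the equations that hold
between these points form a $\lambda$-theory, the {\em theory} of $D.$
Scott \cite{Scott} proved the following; see also \cite[\S5.5]{Barendregt}.
\begin{equation}\begin{minipage}[c]{0.87\textwidth}\label{d.Scott}
Every $\lambda$-theory is the theory of a reflexive object in a small
cartesian closed category in which each object has a point.
If the theory is extensional, the two structure morphisms are mutually
inverse.
\end{minipage}\end{equation}
(The objects of this category are the closed terms $e,$ modulo the theory,
such that $e\circ e=e.$
The term $\lambda x.\,e(\lambda y.y)$ is a point of $e.)$

The category in~\eqref{d.Scott} is made to order for the given theory.
It has long been asked which theories arise in categories that were defined
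for other reasons; see \cite{BMS}, and \cite{DeFaveri} for a recent
mention.
For the usual categories of domains, not all of them do.
F.\,Honsell and S.\,Ronchi Della Rocca \cite{HR} showed this for Scott's
continuous semantics, and A.\,Salibra \cite{Salibra} for every semantics by
partially ordered models with a least element.
On the positive side, P.\,Di Gianantonio, Honsell and G.\,Plotkin
\cite{DHP} realized $\beta\eta$-conversion by a reflexive object in a
category of $\omega_1$-complete partial orders.
Salibra \cite{Salibra} also proved a completeness theorem for metrizable
topological models, in which application is continuous but continuous maps
are not required to be representable.
For reflexive objects among Hausdorff spaces, K.\,H.\,Hofmann and
M.\,Mislove \cite{HM} and M.\,Rice \cite{Rice} proved that compactness, and
even countable compactness, forces triviality.

Corollary~\ref{C.lambda} says that all $\lambda$-theories arise in Pratt's
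category.
Its models are built from terms, and their families of words are not
topologies, so it does not bear on the corresponding questions for domains
or for topological spaces.

\begin{thebibliography}{00}

\bibitem{Baire} R.\,Baire,
{\em Sur les fonctions de variables r\'eelles,}
Ann. Mat. Pura Appl. (3) {\bf 3} (1899) 1--123.

\bibitem{Barendregt} H.\,P.\,Barendregt,
{\em The Lambda Calculus: Its Syntax and Semantics,}
revised edition, North-Holland, 1984.

\bibitem{BN} George M. Bergman and Pace P. Nielsen,
{\em On Vaughan Pratt's crossword problem,}
J. Lond. Math. Soc. (2) {\bf 93} (2016) 825--845.
arXiv:1504.07310.

\bibitem{BMS} Chantal Berline, Giulio Manzonetto and Antonino Salibra,
{\em Effective $\lambda$-models versus recursively enumerable
$\lambda$-theories,} arXiv:0806.2264.

\bibitem{DeFaveri} Arturo De Faveri,
{\em What is a model of the linear lambda calculus?,} arXiv:2607.20088.

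\bibitem{DHP} P.\,Di Gianantonio, F.\,Honsell and G.\,Plotkin,
{\em Uncountable limits and the lambda calculus,}
Nordic J. Comput. {\bf 2} (1995) 126--145.

\bibitem{HM} K.\,H.\,Hofmann and M.\,W.\,Mislove,
{\em All compact Hausdorff lambda models are degenerate,}
Fund. Inform. {\bf 22} (1995) 23--52.

\bibitem{HR} F.\,Honsell and S.\,Ronchi Della Rocca,
{\em An approximation theorem for topological lambda models and the
topological incompleteness of lambda calculus,}
J. Comput. System Sci. {\bf 45} (1992) 49--75.

\bibitem{Jech} Thomas Jech,
{\em Set Theory,} third millennium edition, Springer, 2003.

\bibitem{LS} J.\,Lambek and P.\,J.\,Scott,
{\em Introduction to Higher Order Categorical Logic,}
Cambridge University Press, 1986.

\bibitem{chu} Vaughan Pratt,
{\em Chu spaces,} pp.\,39--100 in {\em School on Category Theory and
Applications,} Textos Mat. S\'er. B, 21, Univ. Coimbra, 1999.

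\bibitem{comonoid} Vaughan R. Pratt,
{\em Comonoids in chu: a large cartesian closed sibling of topological
spaces,} Electron. Notes Theor. Comput. Sci. {\bf 82}, No.~1 (2003).

\bibitem{Rice} Michael D. Rice,
{\em Reflexive objects in topological categories,}
Math. Structures Comput. Sci. {\bf 6} (1996).

\bibitem{Salibra} Antonino Salibra,
{\em Topological incompleteness and order incompleteness of the lambda
calculus,} ACM Trans. Comput. Log. {\bf 4} (2003) 379--401.

\bibitem{Scott} Dana S. Scott,
{\em Relating theories of the $\lambda$-calculus,} pp.\,403--450 in
{\em To H.\,B.\,Curry: Essays on Combinatory Logic, Lambda Calculus and
Formalism,} Academic Press, 1980.

\bibitem{Trnkova} V\v{e}ra Trnkov\'a,
{\em Non-constant continuous mappings of metric or compact Hausdorff
spaces,} Comment. Math. Univ. Carolinae {\bf 13} (1972) 283--295.

\end{thebibliography}
\end{document}
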